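\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Ass}{{\mathcal A}ss_\infty}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

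\title{Poisson complexes and non-commutativity of Hochschild cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

Kontsevich showed in \cite[\S 8]{Ko} (see also \cite{MT}) that the Hochschild cohomology of his star product on $\R^d$ is isomorphic, as an algebra, to the cohomology of the Poisson complex
$$
\left(\cT_{poly}(\R^d)[[\hbar]],\ \wedge,\ d_\pi=[\hbar\pi,\ ]\right).
$$
His method gives two further isomorphisms of algebras,
\begin{equation}\label{DK}
H^\bullet(\fg,S\fg)\cong H^\bullet(\fg,U\fg),\qquad H^\bullet(X,\wedge^\bullet T_X)\cong HH^\bullet(X).
\end{equation}
The first extends the Duflo isomorphism of a finite-dimensional Lie algebra $\fg$ \cite{PT}, and the second holds for any smooth variety $X$ \cite{CV,CR}.

Each of these three theorems compares the cohomology of a commutative dg algebra with that of a non-commutative one. One would like to know whether the dg algebras themselves are quasi-isomorphic. Alm \cite{A} proved that there is no \emph{universal} formula for such a quasi-isomorphism: Hochschild cochains are equivalent instead to an exotic $\Ass$ structure on polyvector fields. Alm and Merkulov \cite{AM} showed that this exotic structure is essentially unique, and proved a parallel no-go theorem for the action of the Grothendieck--Teichm\"uller group $GRT$. These are theorems about graph complexes. They leave open the possibility that every individual Poisson manifold, Lie algebra or variety admits a quasi-isomorphism which is not given by graphs. In this paper we decide that question.

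Let us say that a dg algebra \emph{has a commutative model} if a chain of quasi-isomorphisms connects it to a graded commutative dg algebra.

\medskip

{\bf Main Theorem.} {\em Let $(M,\pi)$ be a connected Poisson manifold. For a star product $\star$ quantizing $\pi$, let $C_\star(M)$ be its dg algebra of polydifferential Hochschild cochains.
\begin{itemize}
\item[(i)] If $C_\star(M)$ has a commutative model over $\R[[\hbar]]$ for some $\star$, then $\pi$ is parallel for a torsion-free connection on $M$. In particular, $\pi$ has constant rank.
\item[(ii)] Conversely, if $\pi$ has constant rank near a point, then some neighbourhood $U$ of that point carries a star product for which $C_\star(U)$ is quasi-isomorphic to the Poisson complex of $U$, as a dg algebra over $\R[[\hbar]]$.
\end{itemize}}

\medskip

Thus a cochain version of Kontsevich's theorem exists locally at the regular points of $\pi$ and at no others. Suppose that the rank of $\pi$ is not constant, as happens for every non-zero linear Poisson structure. Then $C_\star(M)$ is not quasi-isomorphic to the Poisson complex of $\pi$, of $\gamma(\pi)$ with $\gamma\in GRT$, or of any other formal Poisson structure. For $M=\R^d$ it follows that Alm's exotic $\Ass$ structure is non-trivial at \emph{every} such $\pi$.

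In the geometric setting we obtain an exact global criterion.

\medskip

{\bf Theorem A.} {\em Let $X$ be a connected smooth complex variety and $\cD_X$ its sheaf of Hochschild cochains, viewed as a sheaf of dg $\C$-algebras. The following are equivalent:
\begin{itemize}
\item[(i)] $\cD_X$ is quasi-isomorphic to $\wedge^\bullet T_X$;
\item[(ii)] $\cD_X$ has a commutative model;
\item[(iii)] $T_X$ admits an algebraic connection, that is, its Atiyah class vanishes.
\end{itemize}}

\medskip

For projective $X$, condition (iii) says that $X$ is a finite \'etale quotient of an abelian variety \cite{IKO}.

Passing to global sections, or setting $\hbar=1$, loses information, and the obstruction can disappear. For a semisimple $\fg$, for example, both $C(\fg,S\fg)$ and $C(\fg,U\fg)$ are quasi-isomorphic to $\wedge^\bullet\fg^*\ot (S\fg)^\fg$. In general, however, neither isomorphism in (\ref{DK}) lifts to cochains even in this weakest sense.

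\medskip

{\bf Theorem B.} {\em The dg algebra of Hochschild cochains of a flag variety $X=G/P$ has a commutative model if and only if $X$ is a product of projective lines. In particular, it has none for $X=\PP^2$.}

\medskip

{\bf Theorem C.} {\em The Chevalley--Eilenberg dg algebra $C(\fg,U\fg)$ has no commutative model, and so is not quasi-isomorphic to $C(\fg,S\fg)$, for the following complex Lie algebras:
\begin{itemize}
\item[(i)] $\fg=\C e\ltimes V$, where $V$ is abelian, $\dim V\geq 3$, and $[e,v]=v$ for $v\in V$;
\item[(ii)] the free two-step nilpotent Lie algebra on three generators.
\end{itemize}}

\medskip

The first family starts in dimension four. The second algebra has dimension six and carries an invariant scalar product, and its Duflo element is $1$.

All four theorems come from one observation. Maurer--Cartan elements for the cup product are automorphisms, so their moduli space is a formal group. For a commutative dg algebra the same moduli space is a formal vector space. A commutative model therefore gives coordinates on the group in which the cup products of tangent vectors are constant. The curvature of the group obstructs the existence of such coordinates. For a flag variety they would make $G$ conformally flat, and this explains the exception $G=PGL_2$.

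Let us indicate how this relates to other work. The sheaf $\cD_X$ is always formal as a homotopy \emph{Gerstenhaber} algebra \cite{DTT}. This does not contradict Theorem A, because the map from little intervals to little disks is not formal \cite{TW}. The \emph{$\cO_X$-linear} analogue of Theorem A follows from the description of $\cD_X$ as the enveloping algebra of the Atiyah bracket on $T_X[-1]$ \cite{Ka,R}. That argument detects commutators, which vanish in the derived category of sheaves of vector spaces, so it does not apply to $\C$-linear equivalences. We use two known ideas: the relation between Hochschild cochains and automorphisms (cf.\ \cite{Ke}), and the homotopy invariance of Maurer--Cartan moduli and of twisted complexes \cite{GM,BW}. We do not give a global converse to part (i) of the Main Theorem. Remark~\ref{reeb} shows that constant rank is not enough.

\subsection{Some notation} The ground field $\K$ is $\R$ for manifolds and $\C$ otherwise. Dg algebras are associative and $\mathbb Z$-graded. In a chain of quasi-isomorphisms units need not exist or be preserved. An $\Ass$ quasi-isomorphism gives such a chain by the bar-cobar construction. Over $\R[[\hbar]]$ we assume that all members of a chain have no $\hbar$-torsion, which can be arranged by taking cofibrant resolutions.

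A \emph{cubic map} is a map $F(x)=F(x,x,x)$ given by a symmetric $\K$-trilinear map. Its differential is $dF_x(z)=3F(x,x,z)$. The letter $S$ denotes a local commutative Artin $\K$-algebra with maximal ideal $\fm$ and residue field $\K$, and $\ve^2=0$.

\section{\bf Hochschild cochains and Maurer--Cartan elements}

\subsection{Hochschild algebras}\label{hoch} For a unital algebra $A$, the cochains $A^{\ot p}\to A$ form a graded algebra under the cup product
$$
(\varphi\psi)(a_1,\ldots,a_{p+q})=\varphi(a_1,\ldots,a_p)\,\psi(a_{p+1},\ldots,a_{p+q}).
$$
Let $\iota$ be the identity map of $A$, viewed as a $1$-cochain. The Hochschild differential is
$$
d=d_0+[\iota,\ ],\qquad (d_0\varphi)(a_1,\ldots,a_{p+1})=\sum_{i=1}^p(-1)^i\varphi(\ldots,a_ia_{i+1},\ldots),
$$
where the bracket is the graded commutator for the cup product. We work with normalized cochains, which vanish when an argument is $1$. The cochain $\iota$ is not normalized and appears only inside formulae.

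By a \emph{Hochschild algebra} we mean a dg algebra $C$ of one of three kinds.
\begin{itemize}
\item[(a)] The algebra $C(A)$ of cochains of a unital $\K$-algebra $A$.
\item[(b)] The algebra $\cD(\cO)$ of polydifferential cochains, where $\cO$ is $C^\infty(M)$ or a localization of a smooth commutative $\C$-algebra. By the Hochschild--Kostant--Rosenberg (HKR) theorem its cohomology algebra is $\wedge^\bullet_\cO T$, where $T=\Der\,\cO$.
\item[(c)] The Dolbeault algebra $C(X)=\Omega^{0,\bullet}(X,\cD_X)$ of a smooth projective variety with $H^1(X,\cO_X)=0$. Its elements are holomorphic polydifferential operators with values in $(0,q)$-forms. We include $\bar\p$ in $d_0$, and let holomorphic vector fields act on forms by Lie derivatives. This is the algebra meant in Theorem B.
\end{itemize}
In each case every class in $H^1(C)$ is represented by a derivation, which in case (c) means a global holomorphic vector field. A derivation $x$ acts on the dg algebra $C$ by the derivation
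$$
\ad_x\varphi=x\circ\varphi-\sum_i\varphi(\ldots,x(a_i),\ldots).
$$
This action is the commutator on derivations and the Lie derivative on polyvector fields.

The algebra $\cD(\cO)$ is the tensor algebra over $\cO$ of the left module $\bar D$ of differential operators which kill constants. For two smooth $\C$-algebras we have
$$
\bar D(\cO\ot\cO')=(\bar D\ot\cO')\oplus(\cO\ot\bar D')\oplus(\bar D\ot\bar D').
$$
Sending the last summand to zero defines the K\"unneth map
\begin{equation}\label{kunneth}
\cD(\cO\ot\cO')\longrightarrow\cD(\cO)\ot\cD(\cO').
\end{equation}
This is the morphism of dg algebras dual to the shuffle map, and it is a quasi-isomorphism by the HKR theorem.

\subsection{Twisting}\label{twist} Let $C$ be any dg algebra. A \emph{Maurer--Cartan element} over $S$ is an element $a\in C^1\ot\fm$ with $da+a^2=0$. It defines a dg $S$-algebra
$$
C_a=(C\ot S,\ d_a=d+[a,\ ]).
$$
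The group $1+C^0\ot\fm$ acts by $h\cdot a=hah^{-1}-(dh)h^{-1}$, and conjugation by $h$ is an isomorphism $C_a\to C_{h\cdot a}$. Let $\Def_C(S)$ be the set of orbits. We use the standard theorem that \emph{a quasi-isomorphism $\phi:C\to C'$ induces bijections $\Def_C(S)\to\Def_{C'}(S)$}; see \cite{GM} and \cite[\S 4.4]{Ko}. The map $C_a\to C'_{\phi(a)}$ is also a quasi-isomorphism, as one sees by filtering by powers of $\fm$.

If $c$ is a $1$-cocycle in $C_a$, then $a+\ve c$ is a Maurer--Cartan element over $S[\ve]$. Its orbit depends only on the class of $c$, because $(1+\ve b)\cdot(a+\ve c)=a+\ve(c-d_ab)$.

Suppose now that $C=\widetilde C/\hbar\widetilde C$ for a dg $\K[[\hbar]]$-algebra $\widetilde C$ without $\hbar$-torsion. Lift $a$ to $\tilde a\in\widetilde C^1\ot\fm$ and write $d\tilde a+\tilde a^2=\hbar r$. By the Bianchi identity, $r$ reduces to a cocycle in $C_a$. Its class
$$
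o(a)\in H^2(C_a)
$$
does not depend on the lift. It is compatible with gauge transformations and with morphisms of dg $\K[[\hbar]]$-algebras.

\begin{lemma}\label{aut}
Let $C$ be a Hochschild algebra, let $x$ be a derivation with coefficients in $\fm$, and put $g=e^x$, the exponential being taken with respect to composition. Then $a=g-\iota$ is a Maurer--Cartan element, and $g_*(\varphi)=g\circ\varphi$ is an isomorphism of dg $S$-algebras $C\ot S\to C_a$.
\end{lemma}

\begin{proof}
Since $d_0\iota+\iota^2=0$, we have $da+a^2=d_0g+g^2$, that is,
\begin{equation}\label{curv}
(da+a^2)(f_1,f_2)=g(f_1)g(f_2)-g(f_1f_2).
\end{equation}
This vanishes because $g$ is an automorphism. For the same reason $g_*$ is bijective and respects cup products. It commutes with $d_0$ and sends $\iota$ to $g$, so it takes $d$ to $d_0+[g,\ ]=d_a$.
\end{proof}

\section{\bf An obstruction to commutative models}

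\subsection{Linear coordinates on the moduli space} Fix a chain of quasi-isomorphisms between a dg algebra $C$ and a commutative dg algebra. We use it to identify all the cohomology algebras in the chain with $H=H^\bullet(C)$.

\begin{lemma}\label{linear}
There are bijections $f:\Def_C(S)\to H^1\ot\fm$, natural in $S$, with the following property. For every Maurer--Cartan element $a$ there is an isomorphism of graded $S$-algebras $u_a:H^\bullet(C_a)\to H\ot S$, compatible with the projections of both sides to $H$, such that
\begin{equation}\label{tangent}
f(a+\ve c)=f(a)+\ve\,u_a[c]
\end{equation}
for all $1$-cocycles $c$ in $C_a$.

If the chain is the reduction modulo $\hbar$ of a chain over $\K[[\hbar]]$ with commutative end, then in addition
\begin{equation}\label{obstr}
u_a(o(a))=\beta(f(a))
\end{equation}
for a linear map $\beta:H^1\to H^2$ independent of $S$ and $a$.
\end{lemma}

\begin{proof}
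Consider first the commutative end $B$. There $a^2=0$, the algebra $B_a$ equals $B\ot S$, and $h\cdot a=a-d\log h$. So we can take $f(a)=[a]$, $u_a=\mathrm{id}$, and for $\beta$ the Bockstein map.

The statement passes along a quasi-isomorphism $\phi:C\to C'$ in either direction. We transport $f$ by the bijection $\Def_C(S)\to\Def_{C'}(S)$. If the statement holds for $C'$, put $u_a=u_{\phi(a)}\circ H(\phi)$. If it holds for $C$, write a given Maurer--Cartan element of $C'$ as $a'=h\cdot\phi(a)$, and put $u_{a'}=u_a\circ H(\phi)^{-1}\circ\mathrm{Ad}_h^{-1}$. Formulae (\ref{tangent}) and (\ref{obstr}) are preserved, by the remarks in \S\ref{twist} and the identity $h\cdot(a+\ve c)=h\cdot a+\ve\,hch^{-1}$.
\end{proof}

\subsection{The cubic map}\label{cubicsec} The next theorem is our main tool. Its conclusion involves only the cohomology of $C$.

\begin{theorem}\label{key}
Let $C$ be a Hochschild algebra with cohomology algebra $H$. If $C$ has a commutative model, then there is a cubic map $F:H^1\to H^1$ such that, for every $x\in H^1$, the operator
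$$
dF_x-\ad_x^2:H^1\longrightarrow H^1
$$
extends to a degree zero derivation $E_x$ of the algebra $H$.
\end{theorem}

\begin{proof}
Choose a linear section which represents each class in $H^1$ by a derivation, denoted by the same letter. For $x\in H^1\ot\fm$ put
$$
\Phi(x)=f(e^x-\iota)\in H^1\ot\fm .
$$
This is natural in $S$. Hence $\Phi=\Phi_1+\Phi_2+\Phi_3+\cdots$ is a formal power series, where $\Phi_n$ is given by a symmetric $n$-linear map from $H^1$ to itself. By (\ref{tangent}) with $a=0$, the map $\Phi_1$ is the identity.

For $y\in H^1\ot S$ we have
$$
e^{x+\ve y}=e^x\circ\Big(\iota+\ve\,\frac{1-e^{-\ad_x}}{\ad_x}\,y\Big).
$$
With $g$ and $a$ as in Lemma~\ref{aut}, put
$$
V_x=u_a\circ g_*\circ e^{-\ad_x/2}.
$$
This is an automorphism of the graded $S$-algebra $H\ot S$, equal to the identity modulo $\fm$. Formula (\ref{tangent}) becomes
\begin{equation}\label{dPhi}
d\Phi_x=V_x\circ\frac{\sinh(\ad_x/2)}{\ad_x/2}=V_x\circ\Big(1+\frac{\ad_x^2}{24}+\cdots\Big)\qquad\text{on } H^1\ot S.
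\end{equation}

Now fix $x\in H^1$ and apply this to $tx$ over $S=\K[t]/(t^4)$. Taking the logarithm, we can write
$$
V_{tx}=\exp\left(tD_1(x)+t^2D_2(x)+t^3D_3(x)\right),
$$
where the $D_i(x)$ are degree zero derivations of $H$. Let $b(x,y)=b_x(y)=2\Phi_2(x,y)$. The coefficients of $t$ and $t^2$ in (\ref{dPhi}) give
\begin{equation}\label{D12}
D_1(x)|_{H^1}=b_x,\qquad D_2(x)|_{H^1}=(d\Phi_3)_x-\tfrac12b_x^2-\tfrac1{24}\ad_x^2 .
\end{equation}
Since $b$ is symmetric, the cubic map $x\mapsto b(x,b(x,x))$ has differential $b_{b(x,x)}+2b_x^2$. The theorem therefore holds with
\begin{equation}\label{FE}
F(x)=24\,\Phi_3(x)-6\,b(x,b(x,x)),\qquad E_x=24\,D_2(x)-6\,D_1(b(x,x)).
\end{equation}
\end{proof}

\section{\bf Cubic maps, connections and curvature}

We now work out what the conclusion of Theorem~\ref{key} means for vector fields and for simple Lie algebras.

\subsection{Cubic maps on vector fields} Let $\cO$ be as in \S\ref{hoch}(b), and let $\nabla$ be a torsion-free connection on $T=\Der\,\cO$. We say that an operator $E$ on a submodule of $T$ \emph{has symbol} $\sigma\in T$ if $E(fz)=fE(z)+\sigma(f)z$ for all $f$ and $z$. Put
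$$
F^\nabla(x)=\nabla_x\nabla_xx-3\nabla_{\nabla_xx}\,x .
$$
Let $N$ be the endomorphism $z\mapsto\nabla_zx$. Then $\ad_x=\nabla_x-N$, and
$$
dF^\nabla_x=\nabla(\nabla_xx)+\nabla_x\circ N+\nabla_x^2-3N^2-3N\circ\nabla_x-3\nabla_{\nabla_xx}.
$$
Subtracting $\ad_x^2$, we get
\begin{equation}\label{Enabla}
dF^\nabla_x-\ad_x^2=-3\nabla_{\nabla_xx}+\nabla(\nabla_xx)+2[\nabla_x,N]-4N^2 .
\end{equation}
The last three terms are $\cO$-linear, so this operator has symbol $-3\nabla_xx$.

\begin{lemma}\label{conn}
Assume either that $\cO=C^\infty(M)$ with $\dim M\geq2$ and $L=T$, or that $\cO$ is a domain and $L\subset T$ is a submodule of rank at least two which is closed under brackets. Let $F:L\to L$ be a cubic map such that each $dF_x-\ad_x^2$ has a symbol $\sigma_x\in T$. Then there are symmetric $\cO$-multilinear maps $\tau:L^2\to T$ and $R:L^3\to T$ such that
$$
F(x)=F^\nabla(x)+\nabla_{\tau(x,x)}x+R(x,x,x),\qquad \sigma_x=\tau(x,x)-3\nabla_xx .
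$$
In particular, if $L=T$, there is a unique torsion-free connection $\nabla^F$ with $\sigma_x=-3\nabla^F_xx$, namely $\nabla^F=\nabla-\tau/3$.
\end{lemma}

\begin{proof}
Symbols are unique, so $\sigma_x$ is quadratic in $x$. Define a symmetric $\K$-bilinear map by $\tau(x,x)=\sigma_x+3\nabla_xx$, and put $G=3(F-F^\nabla)$. By (\ref{Enabla}),
$$
G(x,y,fz)=fG(x,y,z)+\tau(x,y)(f)\,z .
$$
Since $G$ is symmetric, $G(x,gy,fz)$ can be expanded in two ways. Comparing them gives
$$
\big(\tau(x,gy)-g\tau(x,y)\big)(f)\cdot z=\big(\tau(x,fz)-f\tau(x,z)\big)(g)\cdot y .
$$
The coefficient on the left does not depend on $z$, and it multiplies all of $L$ into $\cO y$. By the rank assumption it vanishes. So $\tau$ is $\cO$-bilinear.

The differential of $x\mapsto\nabla_{\tau(x,x)}x$ has symbol $\tau(x,x)$. Hence the differential of the cubic map $F(x)-F^\nabla(x)-\nabla_{\tau(x,x)}x$ is $\cO$-linear, and this map is $\cO$-trilinear.
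\end{proof}

\subsection{Cubic maps on simple Lie algebras} We write $\la\ ,\ \ra$ for the Killing form. An operator $A$ on a simple Lie algebra is \emph{conformal} if $\la Az,z\ra$ is a constant multiple of $\la z,z\ra$. The next lemma is an algebraic form of the fact that a simple group of rank at least two is not conformally flat.

\begin{lemma}\label{weyl}
Let $\fg$ be a complex simple Lie algebra of rank at least two. There is no cubic map $F:\fg\to\fg$ such that $dF_x-\ad_x^2$ is conformal for all $x$.
\end{lemma}

\begin{proof}
Given such an $F$, there is a quadratic form $c$ with
$$
3\la F(x,x,z),z\ra+\la[x,z],[x,z]\ra=c(x,x)\la z,z\ra .
$$
Each term has the form $Q(x,x;z,z)$ with $Q$ multilinear and symmetric in each pair. Replace it by $Q(x,x;z,z)+Q(z,z;x,x)-2Q(x,z;x,z)$. The first term disappears because $F$ is symmetric, and we obtain
$$
3\la[x,z],[x,z]\ra=c(x,x)\la z,z\ra+c(z,z)\la x,x\ra-2c(x,z)\la x,z\ra .
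$$
The left side is invariant, so we may replace $c$ by its invariant component $\kappa\la\ ,\ \ra$. Orthonormal elements $x,z$ of a Cartan subalgebra give $\kappa=0$. But the left side is non-zero for a pair of opposite root vectors.
\end{proof}

Let $X$ be a flag variety of dimension $n$. Write $X=G/P$ with $G=\mathrm{Aut}^0(X)$, so that $\fg=H^0(X,T_X)$ is semisimple \cite{De}. Put
$$
K=\ker\left(\wedge^n\fg\longrightarrow H^0(X,\wedge^nT_X)\right).
$$
Endomorphisms of $\fg$ act on $\wedge^\bullet\fg$ by derivations.

\begin{lemma}\label{flag}
An endomorphism of $\fg$ which preserves $K$ preserves every simple ideal, and it is conformal on each simple ideal of rank at least two.
\end{lemma}

\begin{proof}
Identify $\fg^*$ with $\fg$. The cotangent space of $X$ at the base point is the nilradical $\fn$ of $\mathrm{Lie}\,P$. Hence $W=K^\perp$ is the irreducible submodule of $\wedge^n\fg$ generated by a vector $w$ spanning $\wedge^n\fn$. Both conclusions are invariant under transposition, so it is enough to prove them for an operator $A$ which preserves $W$.

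Fix any Cartan subalgebra $\fh$. The operators preserving $W$ form a $G$-module, so the weight zero component $A_0$ of $A$ also preserves $W$. It preserves $\fh$ and each root space, and $\la A_0x,y\ra=\la Ax,y\ra$ for $x,y\in\fh$.

Choose the base point so that $\fh\subset\mathrm{Lie}\,P$. Let $\fg=\bigoplus\fg_j$ be the grading with $\fn=\fg_{>0}$ in which the simple roots have degree $0$ or $1$. We have $W=U(\fg_{<0})w$. So for a root $\beta$ of degree one, the vector
$$
e_{-\beta}w=\pm\,h_\beta\wedge\bigwedge_{\alpha\neq\beta}e_\alpha+(\text{products of root vectors})
$$
spans a weight space of $W$. Here $\alpha$ runs over the roots of $\fn$, and $h_\beta$ is the coroot. It follows that $h_\beta$ is an eigenvector of $A_0$. Moving the base point by the Weyl group, we get the same conclusion for all $\beta$ in the set $\Sigma$ of Weyl conjugates of roots of degree one.

Let $\fg'$ be a simple ideal, let $\fh'=\fh\cap\fg'$, and let $\Sigma'$ be the corresponding part of $\Sigma$. The coroots of $\Sigma'$ span $\fh'$, so $A_0$ preserves $\fh'$. Therefore $\la A\fh',\fh''\ra=0$ for every other simple ideal $\fg''$. As $\fh$ is arbitrary, $A$ preserves $\fg'$.

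Suppose that $\fg'$ has rank at least two. The set $\Sigma'$ consists of all roots of $\fg'$ or of all roots of one length. It is therefore an irreducible root system, unless it is the set of short roots of $B_m$ or the set of long roots of $C_m$, with $m\geq2$. In both cases the last simple root $\alpha_m$ would be the only simple root of degree one. In type $B_m$ the corresponding factor of $X$ is then a spinor variety, whose automorphism group has type $D_{m+1}$. This contradicts our choice of $G$. In type $C_m$ the root $\alpha_{m-1}+\alpha_m$ is short and has degree one. So neither case occurs.

If two roots in $\Sigma'$ are neither orthogonal nor proportional, reflecting one in the other gives a third direction in their plane. Their coroots therefore have the same eigenvalue. By irreducibility, $A_0$ is scalar on $\fh'$.

Thus the quadratic form $\la Az,z\ra$ vanishes on all isotropic regular semisimple elements of $\fg'$. Such elements exist, because the rank is at least two and the root hyperplanes are defined over a real form of $\fh'$ on which the Killing form is definite. They are dense in the irreducible quadric $\la z,z\ra=0$. Hence $A$ is conformal on $\fg'$.
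\end{proof}

\section{\bf No-go theorems for varieties and Lie algebras}

\subsection{Proof of Theorem A} Clearly (i) implies (ii).

Assume (iii). Iterated covariant derivatives identify $\bar D$ with $\bigoplus_{j\geq1}S^jT_X$ as a left $\cO_X$-module. This gives an $\cO_X$-linear retraction $\bar D\to T_X$, which extends to an algebra map $\cD_X\to\wedge^\bullet T_X$. The differential vanishes on $\cO_X$ and sends $\bar D$ to symmetric tensors, so this map is a morphism of dg algebras. It is left inverse to the HKR map and hence is a quasi-isomorphism. This proves (i).

Assume (ii), and suppose first that $\dim X\geq2$. For a sheaf $\mathcal C$ of dg algebras, the sheaf associated with $U\mapsto\Def_{\mathcal C(U)}(S)$ has stalks $\Def_{\mathcal C_p}(S)$. So a quasi-isomorphism induces an isomorphism of these sheaves. It follows that the maps $\Phi$ of \S\ref{cubicsec}, constructed at each stalk from the given chain, are the stalks of a morphism of sheaves $T_X\ot\fm\to T_X\ot\fm$. Hence the $\Phi_n$, and the cubic map $F$ of (\ref{FE}), are morphisms of sheaves.

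At each stalk the operator $dF_x-\ad_x^2$ has a symbol $\sigma_x$, namely the restriction of $E_x$ to functions. The formula defining a symbol is local, so $x\mapsto\sigma_x$ is also a morphism of sheaves. Let $\sigma(x,y)$ be its polarization. By Lemma~\ref{conn}, the globally defined operation
$$
\nabla_xy=\tfrac12[x,y]-\tfrac13\sigma(x,y)
$$
is a connection at each stalk. This proves (iii).

If $X$ is a curve, consider the sheaf $\cD(\cO_X[t])$ on $X$. It has a commutative model, by (\ref{kunneth}) and the implication (iii)$\Rightarrow$(i) for the affine line. The same argument gives a connection on the tangent bundle of $X\times\mathbb A^1$. Restricting it to $X\times\{0\}$ and projecting to $T_X$ gives a connection on $T_X$. \hfill$\Box$

\subsection{Proof of Theorem B} For a flag variety $H^1(X,\cO_X)=0$, so $H^1(C(X))=\fg$. By \cite{CV,CR}, the HKR map composed with contraction by the square root of the Todd class is an algebra isomorphism $H^\bullet(X,\wedge^\bullet T_X)\to H^\bullet(C(X))$. It is the identity on $\fg$. Hence the kernel of the multiplication map $\wedge^n\fg\to H^n(C(X))$ is $K$, and every degree zero derivation of the cohomology algebra preserves $K$.

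If $X$ is not a product of projective lines, then $\fg$ has a simple ideal $\fg'$ of rank at least two. Suppose that $C(X)$ has a commutative model, and take $F$ from Theorem~\ref{key}. By Lemma~\ref{flag}, for $x\in\fg'$ the operator $dF_x-\ad_x^2$ preserves $\fg'$ and is conformal on it. In particular $F(x)=\frac13dF_x(x)$ lies in $\fg'$. This contradicts Lemma~\ref{weyl}.

The cohomology of $C(\PP^1)$ is $\C$ in degree zero, $\mathfrak{sl}_2$ in degree one, and zero otherwise. For degree reasons a strictly unital minimal $\Ass$ model has no higher products, so $C(\PP^1)$ is formal. By (\ref{kunneth}) and the K\"unneth formula for Dolbeault cohomology, $C((\PP^1)^m)$ is quasi-isomorphic to $C(\PP^1)^{\ot m}$. It therefore has a commutative model. \hfill$\Box$

\subsection{Proof of Theorem C} Restriction to $\fg$ followed by antisymmetrization is a quasi-isomorphism of dg algebras $C(U\fg)\to C(\fg,U\fg)$; see \cite[\S 2.3]{CR}. Let $H$ be their cohomology. We suppose that a commutative model exists, and take $F$ and $E_x$ from Theorem~\ref{key}.

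\smallskip

(i) Let $\dim V=n+1$. Choose a basis $e,v_0,\ldots,v_n$ of $\fg$, with dual basis $\theta,\psi^0,\ldots,\psi^n$. Consider the commutative subalgebra
$$
B=\bigoplus_p\wedge^pV^*\ot S^pV\ \subset\ \wedge^\bullet\fg^*\ot U\fg=C(\fg,U\fg)
$$
and its element $\eta=\sum\psi^iv_i$. We view $B$ as the algebra of scale-invariant polynomial polyvector fields on $V^*$. Then $\eta$ is the Euler field.

The action of $e$ on $C(\fg,U\fg)$ is semisimple and homotopic to zero. So $H$ is the cohomology of the weight zero part, which is $\wedge[\theta]\ot B\ot\C[e]$ as a vector space. The differential kills $\theta$ and $B$, and
$$
d\,q(e)=\eta\,\big(q(e)-q(e+1)\big)\qquad\text{for } q\in\C[e].
$$
Multiplication by $\eta$ on $B$ is an exact strand of the Koszul complex. The difference operator sends $\binom ej$ to $-\binom e{j-1}$. Therefore
$$
H=\wedge[\theta]\ot B/\eta B .
$$
Exactness also shows that $B/\eta B$ embeds in the algebra of polyvector fields on $\PP^n$. Its degree one part is $\fg'=\mathfrak{pgl}_{n+1}$. These classes come from derivations of $\fg$ which kill $e$, so their bracket is the usual one.

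The kernel of $\wedge^2H^1\to H^2$ is a $\fg'$-submodule of $\wedge^2\fg'$. It is non-zero, since $(\psi^0v_1)(\psi^0v_2)=0$. By simplicity, $\fg'$ is the smallest subspace of $H^1$ whose exterior square contains this kernel. Hence every degree zero derivation of $H$ preserves $\fg'$. It then preserves the subspace $K\subset\wedge^n\fg'$ associated with $\PP^n$. As $n\geq2$, Lemmas~\ref{flag} and~\ref{weyl} give the same contradiction as in Theorem B.

\smallskip

(ii) The algebra $\fg$ has a basis $y_1,y_2,y_3,z_1,z_2,z_3$ in which the $z_i$ are central and
$$
[y_1,y_2]=z_3,\qquad [y_2,y_3]=z_1,\qquad [y_3,y_1]=z_2 .
$$
Put $U=U\fg$, $c=\sum y_iz_i$, $Z=\C[z_1,z_2,z_3,c]$ and $I=(z_1,z_2,z_3)\subset Z$. The elements $y_1$ and $y_2/z_3$ identify $U[z_3^{-1}]$ with the first Weyl algebra over $Z[z_3^{-1}]$, and similarly for $z_1$ and $z_2$. So the centre of $U$ is $\bigcap_iZ[z_i^{-1}]=Z$.

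Derivations of a Weyl algebra which are linear over its base ring are inner. Hence the restriction map $H^1\to T=\Der\,Z$ becomes an isomorphism after inverting any $z_i$. Its kernel is therefore the torsion submodule of $H^1$. If $L$ is its image, then $T/L$ is supported on the zero set of $I$, which has codimension three.

The operators $E_x$ and $\ad_x$ are derivations of $H$, so they preserve the torsion submodule. Hence $F$ descends to $L$, and Lemma~\ref{conn} applies with the flat connection of the coordinates $z_1,z_2,z_3,c$. Since $T/L$ is supported in codimension at least two, the maps $\tau$ and $R$ extend to $Z$-multilinear maps on $T$.

Let $(b_1,b_2,b_3)=(1,1,-2)$. The derivation $y_i\mapsto-b_iy_i$, $z_i\mapsto b_iz_i$ of $\fg$ kills $c$, so $x=\sum b_iz_i\p_{z_i}$ belongs to $L$. Since $x\in IT$, we get
$$
F(x)\equiv F^\nabla(x)=\sum_i\lambda_iz_i\p_{z_i}\pmod{I^2T},\qquad\lambda_i=-2b_i^3 .
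$$
As $F(x)\in L$, there is a derivation $D$ of $U$ with $Dz_i\equiv\lambda_iz_i$ and $Dc\equiv0$ modulo $I^2$.

The module $IU/I^2U$ is free over $U/IU=\C[y_1,y_2,y_3]$ with basis $z_1,z_2,z_3$. Applying $D$ to $c=\sum y_iz_i$, we find that $Dy_i\equiv-\lambda_iy_i$ modulo $IU$. Now apply $D$ to $[y_1,y_2]=z_3$ and use $[IU,U]\subset I^2U$. This gives $\lambda_1+\lambda_2+\lambda_3=0$. But this sum equals $12$, a contradiction. \hfill$\Box$

\section{\bf Proof of the main theorem}

Let $f_1\star f_2=f_1f_2+\hbar B_1(f_1,f_2)+\cdots$ be a star product on $(M,\pi)$ with unit $1$. The algebra $C_\star(M)$ is $\cD(C^\infty(M))[[\hbar]]$, with cup product and differential formed from $\star$. Its reduction modulo $\hbar$ is the Hochschild algebra $C=\cD(C^\infty(M))$, whose cohomology is $H=\cT_{poly}(M)$. The class of $B_1$ in $H^2$ is $\kappa\pi$ for a constant $\kappa\neq0$. We may assume that $\dim M\geq2$, since otherwise $\pi=0$.

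\subsection{Compatibility of the cubic map with the Poisson structure} Suppose that $C_\star(M)$ has a commutative model over $\R[[\hbar]]$. Reducing the chain modulo $\hbar$ gives a commutative model of $C$. We keep the notation of \S\ref{cubicsec} for this chain.

\begin{proposition}
For every vector field $x$ on $M$,
\begin{equation}\label{main}
E_x\,[x,\pi]+\ad_x^3\,\pi=[F(x),\pi].
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in H^1\ot\fm$, $g=e^x$ and $a=g-\iota$. Regard $a$ as an element of $C_\star(M)\ot\fm$. By formula (\ref{curv}) for the product $\star$, the class $o(a)$ is represented by
$$
B_1\circ(g\ot g)-g\circ B_1=g_*\big((e^{-\ad_x}-1)B_1\big).
$$
So (\ref{obstr}) reads $-\kappa\,V_x\big(2\sinh(\ad_x/2)\,\pi\big)=\beta(\Phi(x))$. Write $\delta x=[x,\pi]$. The terms linear in $x$ give $\beta=-\kappa\delta$, and therefore
$$
V_x\big(\delta x+\tfrac1{24}\ad_x^3\pi+\cdots\big)=\delta\,\Phi(x).
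$$
Now substitute $tx$ with $x\in H^1$. The coefficients of $t^2$ and $t^3$ are
\begin{gather}
D_1(x)\,\delta x=\tfrac12\,\delta\,b(x,x),\label{two}\\
\big(D_2(x)+\tfrac12D_1(x)^2\big)\,\delta x+\tfrac1{24}\ad_x^3\pi=\delta\,\Phi_3(x).\label{three}
\end{gather}

A degree zero derivation of $\cT_{poly}(M)$ is determined by its action on vector fields. By (\ref{D12}), $D_1(x)$ is therefore linear in $x$. Polarizing (\ref{two}) gives $\delta\,b(x,y)=D_1(x)\delta y+D_1(y)\delta x$. With $y=b(x,x)$ this becomes
$$
\delta\,b(x,b(x,x))=2D_1(x)^2\,\delta x+D_1(b(x,x))\,\delta x .
$$
Subtract $6$ times this equation from $24$ times (\ref{three}). By (\ref{FE}) the result is (\ref{main}).
\end{proof}

\subsection{The Poisson structure is parallel} By Theorem~\ref{key} and Lemma~\ref{conn}, the map $F$ is a differential operator, and it determines a torsion-free connection $\nabla^F$ on $M$. In particular (\ref{main}) holds for locally defined vector fields. We show that $\nabla^F\pi=0$.

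Fix $p\in M$. Choose coordinates $u^i$ centred at $p$ in which the Christoffel symbols of $\nabla^F$ vanish at $p$. Apply Lemma~\ref{conn} with a connection which near $p$ is the flat connection $\p$ of these coordinates. Then $\tau$ vanishes at $p$.

For a constant vector $v$, take
$$
x=\sum_i(u^i+v^i)\,\p_i .
$$
Then $\p_zx=z$ for all $z$. Lemma~\ref{conn} and formula (\ref{Enabla}) give, near $p$,
\begin{align*}
F(x)&=-2x+\tau(x,x)+R(x,x,x),\\
E_x(z)&=-3\p_xz-3z+\p_{\tau(x,x)}z+2\tau(x,z)+3R(x,x,z).
\end{align*}

The value of (\ref{main}) at $p$ is a polynomial identity in $v$, and we compute its linear part. Since $\tau$ vanishes at $p$, the $1$-jet of $\tau(x,x)+R(x,x,x)$ at $p$ has order at least two in $v$. The same holds for the value at $p$ of the last three terms of $E_x(z)$. So we may discard $\tau$ and $R$.

Let $\vartheta$ be the operator $\p_x$ acting on the coefficients of bivector fields. On bivector fields $\ad_x$ is $\vartheta-2$, and the remaining part of $E_x$ is $-3\vartheta-6$. The difference of the two sides of (\ref{main}) becomes
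$$
\big((-3\vartheta-6)(\vartheta-2)+(\vartheta-2)^3+2(\vartheta-2)\big)\pi=\big(\vartheta^3-9\vartheta^2+14\vartheta\big)\pi .
$$
For every $k\geq1$, the part of $(\vartheta^k\pi)(p)$ which is linear in $v$ equals $(\p_v\pi)(p)$. Hence $6\,(\p_v\pi)(p)=0$ for all $v$, which means that $\nabla^F\pi$ vanishes at $p$.

A parallel tensor on a connected manifold has constant rank. This proves part (i). \hfill$\Box$

\begin{remark}\label{reeb}
Identity (\ref{main}) also has global consequences. Choose local coordinates in which $\pi$ is constant and the transverse coordinates $y^a$ are Casimir functions. A field $x=\sum x^a(y)\p_{y^a}$ preserves $\pi$, so by (\ref{main}) the field $F(x)$ does too. The transverse components of $F(x)$ are then functions of $y$ alone. Varying the $1$-jet of $x$ in Lemma~\ref{conn}, we see that the transverse Christoffel symbols of $\nabla^F$ are functions of $y$ alone.

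As $\nabla^F$ is torsion-free and preserves the tangent spaces of the leaves, it descends to the local leaf spaces. Holonomy transformations of the symplectic foliation preserve the resulting connection, so they are determined by their $1$-jets. This fails for the Reeb foliation of $S^3$. A leafwise area form on that foliation therefore gives a Poisson structure of constant rank for which no $C_\star(S^3)$ has a commutative model.
\end{remark}

\subsection{Regular points} Near a point where the rank is constant, there is a coordinate ball $U$ on which the coefficients $\pi^{ij}$ are constant \cite{We}. Let
$$
f_1\star f_2=\mu\circ\exp\Big(\frac\hbar2\sum\pi^{ij}\p_i\ot\p_j\Big)(f_1\ot f_2)
$$
be the Moyal product, where $\mu$ is the commutative multiplication. Write the Poisson complex as
$$
P=C^\infty(U)[\psi_1,\ldots,\psi_d][[\hbar]],\qquad Q=\hbar\sum\pi^{ij}\psi_i\p_j,\qquad |\psi_i|=1 .
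$$
Let $P_\star$ be the same complex with the Moyal product on coefficients. Define
$$
\rho:C_\star(U)\longrightarrow P_\star,\qquad\rho(\varphi)=\sum\varphi(u^{i_1},\ldots,u^{i_p})\,\psi_{i_1}\cdots\psi_{i_p}.
$$
This map is multiplicative. We have $\rho(d_0\varphi)=0$, because the commutators $[u^i,u^j]_\star$ are constant and $\varphi$ is normalized. Hence
$$
\rho(d\varphi)=\Big[\sum u^i\psi_i,\ \rho(\varphi)\Big]_\star=Q\rho(\varphi).
$$
Modulo $\hbar$, the map $\rho$ is a quasi-isomorphism by the HKR theorem. Both sides are $\hbar$-adically complete and have no $\hbar$-torsion, so $\rho$ is a quasi-isomorphism.

It remains to connect $P_\star$ with $P$. Let $P'=C^\infty(U)[\psi][t,dt][[\hbar]]$ with differential $Q'=Q+dt\,\p_t$. The degree zero derivations
$$
X_j=-\frac12\Big[Q',\ t\frac{\p}{\p\psi_j}\Big]=\frac{t\hbar}2\sum_i\pi^{ij}\p_i-\frac12\,dt\,\frac{\p}{\p\psi_j}
$$
commute with each other, with the $\p_i$, and with $Q'$. The series $\mu\circ\exp\big(\sum_jX_j\ot\p_j\big)$ converges $\hbar$-adically, since $dt^2=0$. It therefore defines an associative product on $P'$ for which $Q'$ is a derivation.

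Setting $dt=0$, and $t=0$ or $t=1$, gives morphisms of dg algebras
$$
P\longleftarrow P'\longrightarrow P_\star .
$$
They are quasi-isomorphisms by the Poincar\'e lemma in the variable $t$. This proves part (ii) and completes the proof of the Main Theorem. \hfill$\Box$

\end{document}
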